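\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\kk{{\Bbbk}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\title{An Elementary Proof of Khetan's Matrix Formula\\ for the Unmixed Resultant in Three Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Khetan's determinantal formula for the
resultant of four Laurent polynomials in three variables with a common
Newton polytope. It applies to every disk of facets and works over the
integers. In place of Tate resolutions and sheaf cohomology we use the
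Koszul complex and the cellular cochains of the polytope. The only
geometric step is to check that certain sets of facets are connected.
The proof also gives the B\'ezout entries explicitly, as sums of
brackets weighted by crossing numbers of paths on the polytope.
\end{abstract}

\section{Introduction}

A system of $n+1$ equations in $n$ unknowns usually has no solution,
and its resultant is the polynomial in the coefficients that detects
the exceptions. For equations with a prescribed set of monomials one
obtains the sparse resultant, for which the standard reference is
\cite{GKZ}. We are concerned with the case $n=3$.

Let $Q\subset\RR^3$ be a lattice polytope such that $A=Q\cap\ZZ^3$
affinely generates $\ZZ^3$, and let
$$f_i=\sum_{\alpha\in A}C_{i\alpha}x^\alpha,\qquad i=1,\dots,4,$$
have indeterminate coefficients.

\begin{defn}
The \emph{$A$-resultant} $\res_A$ is the irreducible element of
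$\ZZ[C_{i\alpha}]$ that vanishes on all systems with a solution in
$(\CC^*)^3$. It is determined up to sign.
\end{defn}

Sylvester and B\'ezout wrote the resultant of two univariate polynomials
as a single determinant. Khetan did the same for every lattice polygon
\cite{Kh2}, and then for every $Q$ as above \cite{Kh3}. To state his
result, let $D_1,\dots,D_s$ be the facets of $Q$. For
$I\subset\{1,\dots,s\}$ with complement $\bar I$, let $D_I$ and
$\overline{D_I}$ be the unions of the facets indexed by $I$ and by
$\bar I$. We write $kQ-D_I$ for the $k$th dilate of $Q\setminus D_I$,
similarly for $\overline{D_I}$, and $l(S)$ for the set of lattice points
in $S$. A \emph{bracket} is a determinant
$[\alpha_1\alpha_2\alpha_3\alpha_4]=\det(C_{i\alpha_j})_{i,j=1}^4$.

\begin{thm}[Khetan]\label{thm1}
Suppose that $D_I$ is homeomorphic to a disk. Then $\pm\res_A$ is the
determinant of a square matrix
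$$\Psi=\begin{pmatrix}B&L\\ \tilde L&0\end{pmatrix}.$$
Its two blocks of rows are indexed by $l(2Q-D_I)$ and by four copies of
$l(Q-\overline{D_I})$. Its two blocks of columns are indexed by
$l(2Q-\overline{D_I})$ and by four copies of $l(Q-D_I)$.

The block $B$ is of B\'ezout type: its entries are integer combinations
of brackets, and so are forms of degree $4$. The blocks $L$ and
$\tilde L$ are of Sylvester type: each entry is $0$ or a coefficient
$C_{i\alpha}$.
\end{thm}

The proof in \cite{Kh3} has two parts. One is the theory of Eisenbud and
Schreyer \cite{ES}, which obtains Chow forms from Tate resolutions over
an exterior algebra. The other is a vanishing theorem for Weil divisors
on toric varieties. It is proved separately for positive, zero and
negative twists, using results of \cite{Mus,EMS}, Serre and Alexander
duality, and Mayer--Vietoris arguments. The second part can also be
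deduced from work of Miller and Reiner \cite{MR}, which rests on
canonical modules and on Cohen--Macaulay theorems of Hochster and
Yanagawa.

We use none of this. We write down one exact sequence of modules spanned
by monomials, and the long exact sequence of Koszul homology then gives
both the invertibility of $\Psi$ and the degree of its determinant. From
the theory of resultants we need only the irreducibility, zero set and
degree of $\res_A$.

Several ingredients are known. Our sequence is a form of the Ishida
complex \cite[Chapter 13]{MS}, or of the \v Cech complex indexed by
faces \cite{Hu}. Toric cohomology is computed on the polytope in
\cite{Br} and in \cite{Kh3}, where the sets called $J(m)$ below already
occur. Extracting a resultant from a Koszul complex with higher
cohomology is Weyman's extension of Cayley's method \cite{We,GKZ}. It is
made explicit in special cases in \cite{CDS,DD}, and Groh and Zach
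\cite{GZ} have turned it into a general algorithm that needs no
Gr\"obner bases. Our formula for $B$ is the usual zigzag through a split
double complex, as in \cite{EFS}. What we add is the reduction of the
vanishing to one connectivity lemma, proved by the descent argument of
the simplex method, and the direct passage from there to the
determinant and its entries.

Section \ref{s:setup} collects the standard facts we use. Section
\ref{s:proof} contains the whole proof of Theorem \ref{thm1}. Section
\ref{s:construct}, which the proof does not need, gives the entries of
$B$ and an example.

\section{Notation and Background}\label{s:setup}

\subsection{Toric varieties and Chow forms}

Place $Q$ at height one in $\RR^4$, so that $A\subset\ZZ^4$ and $kQ$
lies at height $k$. The degree of a Laurent monomial $x^m$,
$m\in\ZZ^4$, is the height of $m$. For an algebraically closed field
$\kk$, the ring $R=\kk[x^\alpha:\alpha\in A]$ is the homogeneous
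coordinate ring of a projective threefold $X_A$. Giving the
$C_{i\alpha}$ values in $\kk$ makes $f_1,\dots,f_4$ elements of $R$ of
degree one.

Call such a system \emph{base point free} if it has no zero on $X_A$.
Four general hyperplanes miss a threefold, so base point free systems
exist over every $\kk$. For such a system, the Nullstellensatz puts a
power of each $x^\alpha$ in the ideal $(f_1,\dots,f_4)$ of $R$.

\begin{prop}[{\cite[Chapter 8]{GKZ}}]\label{p:res}
The polynomial $\res_A$ is the Chow form of $X_A$. It is irreducible
over $\CC$, and it is nonzero at a complex system exactly when the
system is base point free. It is homogeneous of degree $V=6\vol(Q)$ in
the coefficients of each $f_i$.
\end{prop}

\subsection{The Koszul complex}

Fix a system over $\kk$. The Koszul complex $K(W)$ of a graded
$R$-module $W$ is given by
$$K_j(W)=\textstyle\bigwedge^j\kk^4\otimes W,\qquad
\partial=\sum_{i=1}^4\iota_i\otimes f_i,$$
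where $\iota_i$ is contraction with the $i$th coordinate function. We
give $\bigwedge^j\kk^4\otimes W_k$ degree $j+k$, so that $\partial$
preserves degrees. The homology $H_j(W)$ is zero unless $0\le j\le4$,
and it is annihilated by $(f_1,\dots,f_4)$. A short exact sequence of
modules gives a long exact sequence in homology.

\section{Proof of Theorem \ref{thm1}}\label{s:proof}

Fix an interior point of $Q$. Let $\ell_i$ be the linear form on
$\RR^4$ that vanishes on $D_i$ and equals $1$ at this point. The cone
over $Q$ is defined by the inequalities $\ell_i\ge0$. For $m\in\ZZ^4$
put
$$J(m)=\{i:\ell_i(m)<0\}\cup\{i\in I:\ell_i(m)=0\},\qquad
Y(m)=\bigcup_{i\in J(m)}D_i.$$
Since $J(0)=I$ is nonempty and proper, we have
\begin{equation}\label{e:ends}
\begin{aligned}
Y(m)=\emptyset&\iff m\in l(kQ-D_I)\text{ for some }k\ge1,\\
Y(m)=\partial Q&\iff -m\in l(kQ-\overline{D_I})\text{ for some }k\ge1.
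\end{aligned}
\end{equation}

For each nonempty face $F$ of $Q$, including $Q$ itself, let $E_F$ be
the $\ZZ$-span of the monomials $x^m$ with $F\not\subset Y(m)$. This
condition says that $i\notin J(m)$ for every facet $D_i$ containing $F$.
Thus $E_F\subset E_G$ when $F\subset G$. For $\alpha\in A$ we have
$J(m+\alpha)\subset J(m)$, so each $E_F$ is a graded module over
$\ZZ[x^\alpha:\alpha\in A]$. Define
$$M=\bigcap_F E_F,\qquad E^p=\bigoplus_{\dim F=p}E_F,\qquad
N=E_Q\Big/\sum_{F\ne Q}E_F.$$
By \eqref{e:ends}, $M$ lives in positive degrees and $N$ in negative
degrees. For $k\ge1$ the groups $M_k$ and $N_{-k}$ have the bases
$$\{x^u:u\in l(kQ-D_I)\}\qquad\text{and}\qquad
\{x^{-v}:v\in l(kQ-\overline{D_I})\}.$$
Let $a_k$ and $b_k$ be their ranks.

Orient the faces, giving the vertices the positive orientation and the
facets the boundary orientation from $Q$. The inclusions
$E_F\subset E_G$, multiplied by the incidence signs, define the cellular
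coboundary $d:E^p\to E^{p+1}$. We also write $d$ for the diagonal map
$M\to E^0$ and the quotient map $E^3\to N$. All these maps are module
homomorphisms, and they preserve the exponent $m$.

\begin{thm}\label{t:exact}
If $D_I$ is a disk, the following sequence is exact:
\begin{equation}\label{e:seq}
0\to M\to E^0\to E^1\to E^2\to E^3\to N\to0.
\end{equation}
\end{thm}

We prove this in Section \ref{ss:exact}, and first deduce the formula
from it. For each exponent $m$, \eqref{e:seq} is a bounded exact
sequence of free abelian groups, so it splits. It therefore stays exact
under extension of scalars. Moreover, there are $\ZZ$-linear maps $h$
from each term to the preceding one that preserve exponents and satisfy
$$dhd=d.$$
Choose any such maps. They need not be module homomorphisms. After
extending scalars to $\ZZ[C_{i\alpha}]$, define
\begin{align*}
L&:M_1^4\to M_2,& L(g_1,\dots,g_4)&=f_1g_1+\dots+f_4g_4,\\
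\tilde L&:N_{-2}\to N_{-1}^4,&\tilde L(z)&=(f_1z,\dots,f_4z),\\
B&:N_{-2}\to M_2,& B&=\sum_{\sigma\in\mathfrak S_4}\sgn(\sigma)\,
hf_{\sigma(1)}hf_{\sigma(2)}hf_{\sigma(3)}hf_{\sigma(4)}h.
\end{align*}
In $B$ the five maps $h$ lead from $N$ back to $M$, and the four
multiplications raise the degree from $-2$ to $2$. Expanding the $f_i$
gives
\begin{equation}\label{e:B}
B=\sum_{(\alpha_1,\dots,\alpha_4)\in A^4}
[\alpha_1\alpha_2\alpha_3\alpha_4]\;
hx^{\alpha_1}hx^{\alpha_2}hx^{\alpha_3}hx^{\alpha_4}h.
\end{equation}
So in the monomial bases the map $\Psi(z,g)=(Bz+Lg,\tilde Lz)$ has the
rows, columns and entries required by Theorem \ref{thm1}.

\begin{prop}\label{p:inv}
The map $\Psi$ is bijective at every base point free system over an
algebraically closed field $\kk$. Furthermore, $a_2-3a_1+b_1=V$.
\end{prop}

\begin{proof}
Fix such a system and extend scalars to $\kk$. Let $\alpha$ be a vertex
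of a face $F$. Whether $x^m$ lies in $E_F$ depends only on the numbers
$\ell_i(m)$ with $D_i\supset F$, and these $\ell_i$ vanish at $\alpha$.
So $x^\alpha$ acts bijectively on $E_F$, and hence on $H_j(E_F)$. But a
power of $x^\alpha$ lies in $(f_1,\dots,f_4)$ and annihilates
$H_j(E_F)$. It follows that $H_j(E^p)=0$ for all $j$ and $p$.

Cut \eqref{e:seq} into short exact sequences
$$0\to Z^p\to E^p\to Z^{p+1}\to0,\qquad p=0,\dots,3,$$
where $Z^0=dM$ and $Z^4=N$. By what we have just shown, their connecting
maps $H_{j+1}(Z^{p+1})\to H_j(Z^p)$ are isomorphisms. They are induced
by $\partial h$, because $dh$ is the identity on $Z^{p+1}$. Also
$h:Z^0\to M$ is the inverse of $d$. Composing, we get isomorphisms that
preserve degrees,
\begin{equation}\label{e:iso}
h(\partial h)^4:H_{j+4}(N)\xrightarrow{\ \sim\ }H_j(M)
\qquad\text{for all }j\in\ZZ.
\end{equation}
In particular $H_j(M)=0$ for $j\ne0$, and $H_j(N)=0$ for $j\ne4$.

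In degree $2$, the complex $K(M)$ is $L:M_1^4\to M_2$ in positions
$1,0$, and $K(N)$ is $\tilde L:N_{-2}\to N_{-1}^4$ in positions $4,3$.
Hence $L$ is injective and $\tilde L$ is surjective. The $\iota_i$
anticommute, so $h(\partial h)^4$ equals $B$ on
$\bigwedge^4\kk^4\otimes N_{-2}=N_{-2}$. Thus \eqref{e:iso} with $j=0$
says that $B$ induces an isomorphism $\ker\tilde L\to\coker L$. The
equations
$$\tilde Lz=y',\qquad Bz+Lg=y$$
now have exactly one solution for each $(y,y')$. Indeed, the first
determines $z$ modulo $\ker\tilde L$. The second, read in $\coker L$,
then determines $z$, and after that it determines $g$. So $\Psi$ is
bijective.

For the last claim, we compute $H_0(M)=M/(f_1,\dots,f_4)M$ in every
degree. It has dimension $a_1$ in degree $1$ and $a_2-4a_1$ in degree
$2$. In degree $k\ge3$, \eqref{e:iso} identifies it with the kernel of
$N_{k-4}\to N_{k-3}^4=0$. This has dimension $b_1$ for $k=3$ and is zero
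for $k>3$. Since $K(M)$ has no other homology, taking Euler
characteristics gives
$$(1-t)^4\sum_{k\ge1}a_kt^k=a_1t+(a_2-4a_1)t^2+b_1t^3.$$
Therefore $a_k/k^3\to(a_2-3a_1+b_1)/6$ as $k\to\infty$. On the other
hand, $a_k$ counts the lattice points of $kQ-D_I$, so
$a_k/k^3\to\vol(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{p:inv}, $\Psi$ is square, and over $\CC$ its
determinant vanishes only where $\res_A$ does. Hence
$\det\Psi=c\,\res_A^{\,e}$ with $c\ne0$ and $e\ge0$, and $c\in\ZZ$ by
Gauss's lemma.

We count degrees as in \cite[Section 5]{Kh3}. Because of the zero block,
a nonzero term of $\det\Psi$ takes $4a_1$ entries from $L$, $4b_1$ from
$\tilde L$, and $a_2-4a_1$ from $B$. Its degree is
$$4a_1+4b_1+4(a_2-4a_1)=4V=\deg\res_A,$$
so $e=1$. Finally, for every prime $p$ there is a base point free system
over $\overline{\mathbb F}_p$, and $\det\Psi$ is nonzero there. So no
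prime divides $c$, and $c=\pm1$.
\end{proof}

\subsection{Exactness}\label{ss:exact}

Call two facets \emph{adjacent} if they share an edge. A subset of
$\{1,\dots,s\}$ is \emph{connected} if it is empty or induces a
connected graph under this relation.

We use two standard facts about polytopes \cite[Lectures 2 and 3]{Zi}.
First, $\ell_1,\dots,\ell_s$ are the vertices of the polar polytope
$Q^\circ$. Its edges correspond to pairs of adjacent facets, and its
$2$-faces to the cycles of facets around the vertices of $Q$. Second,
the graph of any polytope is connected, and a vertex that does not
minimize a given linear function has a neighbor where the function is
strictly smaller.

\begin{lem}\label{l:conn}
If $D_I$ is a disk, then $J(m)$ and its complement are connected for
every $m\in\ZZ^4$.
\end{lem}

\begin{proof}
Identify each face $G$ of $Q^\circ$ with the set of indices of its
vertices. We first check that $I\cap G$ and $\bar I\cap G$ are
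connected. This is clear if $G$ is a vertex or an edge.

Suppose $G$ is the cycle of facets around a vertex $w$ of $Q$. If the
members of $I\cap G$ were not consecutive, then deleting $w$ would
disconnect every small neighborhood of $w$ in $D_I$. This does not
happen in a disk. So $I\cap G$ is consecutive, and then so is
$\bar I\cap G$.

Suppose $G=Q^\circ$. Both $D_I$ and $\partial Q\setminus D_I$ are
connected surfaces, the second by the Jordan curve theorem. They remain
connected when the finitely many vertices of $Q$ are deleted. A
partition of $I$ or of $\bar I$ into two nonempty classes with no
adjacency between them would divide the corresponding punctured surface
into two disjoint nonempty closed sets. So $I$ and $\bar I$ are
connected.

Now regard $m$ as a linear function on $Q^\circ$. Let $\mu$ be its
minimum and $G$ the face on which the minimum is attained. If $\mu>0$
then $J(m)$ is empty, and if $\mu=0$ then $J(m)=I\cap G$. If $\mu<0$
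then $J(m)$ contains the connected set $G$. From any other vertex in
$J(m)$ there is a path to $G$ along which $m$ strictly decreases. As $m$
is at most $0$ at the start, it is negative afterwards, and the path
stays in $J(m)$. So $J(m)$ is connected in every case.

Replacing $(m,I)$ by $(-m,\bar I)$ turns $J(m)$ into its complement, so
the last paragraph applies to the complement as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
Fix $m$ and write $J=J(m)$ and $Y=Y(m)$. The part of $E^p$ with exponent
$m$ is the group of cellular $p$-cochains on $Q$ that vanish on $Y$. If
$Y=\emptyset$, this part of \eqref{e:seq} is the augmented cochain
complex of $Q$, which is exact because $Q$ is contractible. If
$Y=\partial Q$, only $E^3$ and $N$ contribute, and the map between them
is the identity of $\ZZ$.

In all other cases $M$ and $N$ do not contribute, and $J$ and its
complement are both nonempty. They are connected by Lemma \ref{l:conn}.
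We check the four terms in turn.
\begin{itemize}
\item A $0$-cocycle is constant and vanishes on $Y$, so it is zero.

\item A $1$-cocycle equals $dg$ for some function $g$ on the vertices,
because $Q$ is contractible. Since $dg$ vanishes on $Y$ and $Y$ is
connected, $g$ is constant on $Y$. Subtracting this constant makes $g$
vanish on $Y$.

\item A $2$-cocycle is an integer combination of the facets outside $J$
whose coefficients sum to zero. These facets form a connected set, so
the cocycle is a sum of differences of adjacent ones. Each such
difference is, up to sign, the coboundary of the common edge, and this
edge is not contained in $Y$.

\item The generating $3$-cochain is the coboundary of any facet outside
$J$.\qedhere
\end{itemize}
\end{proof}

This completes the proof of Theorem \ref{thm1}.

\section{Constructing the resultant matrix}\label{s:construct}

\subsection{Filling in entries}

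Set $C_{i\alpha}=0$ for $\alpha\notin A$. The entry of $L$ in row $u$
and column $(i,u')$ is $C_{i,u-u'}$. The entry of $\tilde L$ in row
$(i,v')$ and column $v$ is $C_{i,v-v'}$. In \cite{Kh3} the block $B$ is
found by computing a free resolution, and an explicit description is
left open. We obtain one by reading $h$ off the proof of Theorem
\ref{t:exact}.

Fix a vertex $o$ of $Q$ and make the following choices.
\begin{enumerate}
\item For each $m$ with $Y(m)\ne\partial Q$, choose a facet
$F(m)\not\subset Y(m)$.

\item For each $m$ and each facet $F\not\subset Y(m)$, choose a path of
adjacent facets $F(m)=F_0,\dots,F_r=F$, none contained in $Y(m)$. Lemma
\ref{l:conn} makes this possible. Let $c(m,F)$ be the $1$-cochain given
by the sum of the edges $F_{j-1}\cap F_j$, each oriented as in the
boundary of $F_j$. Then $dc(m,F)=F-F(m)$.

\item For each $m$, choose an edge path $\gamma(m)$ from $Y(m)$ to $o$.
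Take the constant path at $o$ if $Y(m)$ is empty or contains $o$.
\end{enumerate}
The value $\langle c(m,F),\gamma\rangle$ on an edge path $\gamma$ counts
with signs the crossings of $\gamma$ with the path of facets.

\begin{prop}\label{p:entries}
In Theorem \ref{thm1}, the entry of $B$ in row $u$ and column $v$ may be
taken to be
$$B_{uv}=\sum
\bigl\langle c\bigl(\alpha_3+\alpha_4-v,\,F(\alpha_4-v)\bigr),\
\gamma(u-\alpha_1)\bigr\rangle\,[\alpha_1\alpha_2\alpha_3\alpha_4].$$
The sum is over all $(\alpha_1,\dots,\alpha_4)\in A^4$ with
$\alpha_1+\dots+\alpha_4=u+v$ and
$v-\alpha_4\notin l(Q-\overline{D_I})$.
\end{prop}

\begin{proof}
Define $h$ in exponent $m$ as follows.
\begin{itemize}
\item On $N$, send the basis element $x^m$ to $x^m\in E^3$.
\item On $E^3$, send the generator to $F(m)$, or to $0$ if
$Y(m)=\partial Q$.
\item On $E^2$, send $F$ to $c(m,F)$.
\item On $E^1$, send a cochain to the function whose value at each
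vertex is the sum of the cochain along a fixed edge path ending at that
vertex. The paths start in $Y(m)$, or at $o$ if $Y(m)$ is empty. Use
constant paths for the vertices of $Y(m)$, and use $\gamma(m)$ for $o$.
\item On $E^0$, take the value at $o$ if $Y(m)$ is empty, and $0$
otherwise.
\end{itemize}
In each case $dh$ is the identity on the image of $d$, so $dhd=d$.

Now apply one term of \eqref{e:B} to $x^{-v}$. By \eqref{e:ends}, the
result is zero after the second $h$ if
$v-\alpha_4\in l(Q-\overline{D_I})$. Otherwise it is $F(\alpha_4-v)$,
and the third $h$ turns this into the cochain in the statement. The term
contributes to row $u$ only if $\alpha_1+\dots+\alpha_4=u+v$. In that
case the fourth $h$ acts in exponent $u-\alpha_1$, so the last two steps
evaluate the cochain on $\gamma(u-\alpha_1)$.
\end{proof}

\subsection{Example}

Let $Q$ be the unit simplex with vertices $w_1,\dots,w_4$, let $D_i$ be
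the facet opposite $w_i$, and take $I=\{1,2\}$. Then $a_1=b_1=0$, and
$\Psi=B$ has the single row $u=w_1+w_2$ and the single column
$v=w_3+w_4$. The sum in Proposition \ref{p:entries} runs over the
orderings $\alpha_j=w_{\sigma(j)}$ of the vertices, and
$$J(\alpha_4-v)=\{\sigma(1),\sigma(2),\sigma(3)\},\quad
J(\alpha_3+\alpha_4-v)=\{\sigma(1),\sigma(2)\},\quad
J(u-\alpha_1)=\{\sigma(1)\}.$$

Take $o=w_1$. The edge path is constant unless $\sigma(1)=1$, and in
that case we choose the edge from $w_2$ to $w_1$. Let $F(m)$ be the
available facet of least index, and use shortest paths of facets. The
path of facets is constant unless $\sigma(3)<\sigma(4)$, and in that
case it crosses only the edge $w_{\sigma(1)}w_{\sigma(2)}$. So only the
identity permutation contributes, and $B=\pm[w_1w_2w_3w_4]$. This is the
resultant of four linear equations.

\section{Conclusion}

Khetan's formula follows from the exact sequence \eqref{e:seq}, and the
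shape of $D_I$ enters only through Lemma \ref{l:conn}. Dimension three
is used twice. It makes connectivity sufficient for exactness, and it
leaves only two terms in each of $K(M)$ and $K(N)$ in degree $2$. The
vanishing theorem of \cite{Kh3} in higher dimensions is not needed for
Theorem \ref{thm1}, and we have not reproved it. It would be useful to
know which choices of paths in Section \ref{s:construct} give the
sparsest block $B$.

\end{document}
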